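\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\s}{\sigma}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\bO}{\overline\Omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Serrin's problem with a general nonlinearity]{Serrin's problem with a general nonlinearity in warped products of monotone curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

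\begin{abstract}
We prove Serrin's rigidity theorem for $\Delta u+f(u)=0$, with $f$ an arbitrary locally Lipschitz function, in expanding warped products whose Ricci curvature is smallest in the radial direction and whose radial curvature is nonincreasing. No compatibility condition is imposed on the solution. The proof replaces moving planes by a two-point maximum principle.
\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Serrin \cite{Se} says that a bounded domain $\Omega\subset\mathbb R^n$ on which the problem
\begin{equation}\label{pb}
\begin{cases}
\Delta u+f(u)=0,\quad u>0 &\text{in }\Omega,\\
u=0 &\text{on }\partial\Omega
\end{cases}
\end{equation}
has a solution with
\begin{equation}\label{over}
|\nabla u|=c\quad\text{on }\partial\Omega
\end{equation}
must be a ball. His proof, by moving planes, allows any Lipschitz $f$ but needs reflections in every direction. It was carried over to hyperbolic space and the hemisphere in \cite{Mo,KP}. Weinberger's $P$-function method \cite{We} needs no reflections but is tied to special nonlinearities. In space forms it applies to $f(u)=1+nku$, see \cite{CV}. We work in the following larger class of manifolds.

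\begin{definition}
A warped product is a manifold $M=I\times N$ of dimension $n\ge2$ with metric $g=dr^2+\s(r)^2g_N$, where $I$ is an open interval, $(N,g_N)$ is connected and $\s>0$ is smooth. If instead $I=[0,b)$, $N$ is the unit sphere and $g$ is smooth at the pole $\{r=0\}$, we call $M$ a model manifold. Completeness is never assumed. The radial curvature is $\kappa=-\s''/\s$.
\end{definition}

Following \cite{Ro}, Farina and Roncoroni \cite{FR} treated $f(u)=1+nku$ when $\ric_M\ge(n-1)kg$, $\s'\geq0$ and $\s'\not\equiv0$. They proved that $\Omega$ is a ball if $\kappa\equiv k$, and more generally if $u$ satisfies the compatibility condition
\begin{equation}\label{comp}
\int_\Omega\Big(k\s'+\frac{(\s''\s^{n-1})'}{n\s^{n-1}}\Big)u^2\ge0 .
\end{equation}
In \cite{FRS,AFM} the warped structure is replaced by a conformal vector field, with the same $f$ and the same condition. The results of \cite{LSS} allow $f'\le nk$, but require an additional inequality on the boundary. The paper \cite{GLS} treats the Poisson equation with radial data on domains containing the pole. The $P$-function arguments end by showing that $\nabla^2u$ is a multiple of $g$. They therefore miss the most natural solutions, namely the centred balls of a model of nonconstant curvature.

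We remove the restriction on $f$, and we replace the constant $k$ by a monotone function of $r$. Our hypotheses concern the metric only:
\begin{equation}\label{H}
\s'>0,\qquad \kappa\ \text{is nonincreasing},\qquad \ric_M\ge(n-1)\kappa(r)\,g .
\end{equation}
Since $\partial_r$ is an eigenvector of $\ric_M$ with eigenvalue $(n-1)\kappa$, the formula for the Ricci tensor of a warped product shows that the last condition is equivalent to $\ric_N\ge(n-2)(\s'^2-\s\s'')g_N$ for all $r$. We note that
\begin{equation}\label{mono}
(\s'^2-\s\s'')'=\kappa'\s^2 .
\end{equation}
Throughout, $\Omega$ is a connected open set with $C^1$ boundary and compact closure, and $f$ is locally Lipschitz on $[0,\infty)$.

\begin{theorem}\label{main}
Let $M$ be a warped product or a model manifold satisfying \eqref{H}. Let $u\in C^2(\bO)$ solve \eqref{pb}--\eqref{over} with $c>0$. Then $\Omega$ is a metric ball and $u$ is a decreasing function of the distance from its centre. Moreover, either $M$ is a model and $\Omega$ is centred at the pole, or $\Omega$ has constant sectional curvature.
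\end{theorem}

By Hopf's lemma, $c>0$ is automatic when $f(0)\ge0$. Thus \cite[Theorem 2]{FR} is the special case $\kappa\equiv k$, $f(u)=1+nku$. On a model the Ricci hypothesis is automatic, and we obtain the following.

\begin{theorem}\label{model}
Let $M$ be a model manifold with $\s'>0$ and $\kappa$ strictly decreasing. If $u\in C^2(\bO)$ solves \eqref{pb}--\eqref{over} with $c>0$, then $\Omega$ is a ball centred at the pole and $u$ is radial.
\end{theorem}

The pole is not assumed to lie in $\Omega$. Examples include paraboloids of revolution, the cigar $\s=\tanh r$, and the Cartan--Hadamard manifold $\s=re^{r^2}$, in every dimension. To our knowledge the statement is new even for $\Delta u=-1$ on a two-dimensional paraboloid. The proof also extends the theorem of Gidas, Ni and Nirenberg \cite{GNN}.

\begin{theorem}\label{gnn}
Let $M$ be a model manifold with $\s'>0$ and $\kappa$ nonincreasing, let $\Omega$ be a ball centred at the pole, and let $f(0)\ge0$. Then every solution $u\in C^2(\bO)$ of \eqref{pb} is radial and decreasing.
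\end{theorem}

Remark \ref{sharp} shows that $\s'>0$ cannot be relaxed to $\s'\ge0$, and that \eqref{comp} cannot simply be deleted from \cite[Theorem 3]{FR}. Theorem \ref{main} is a counterpart of Brendle's Alexandrov theorem \cite{Br}, whose monotonicity hypothesis is on the scalar curvature. The two monotonicity hypotheses agree when $n=2$. For $n\ge3$ ours is stronger, and we do not settle the problem in the rest of Brendle's class, for instance in Schwarzschild space. Nor do we treat $c=0$.

\medskip

The idea is to move all planes at once. In $\mathbb R^n$, for $|x|>|y|$, let $\lambda(x,y)$ be the distance from the origin to the hyperplane bisecting $x$ and $y$. The outermost critical plane is found by maximizing $\lambda$ over the pairs with $u(x)\ge u(y)$. We define an analogue of $\lambda$ on $M$, using pairs of geodesics which leave a slice $\{r=a\}$ as mirror images. Under \eqref{H} it satisfies a maximum principle, and at a positive maximum a true reflection of $\Omega$ appears. The way we pair directions at $x$ and $y$ comes from the reflection coupling of Kendall and Cranston \cite{Ke,Cr} and from the two-point estimates of \cite{AC,AX}. Our barriers are modelled on Serrin's corner lemma \cite{Se} and on Bony's propagation argument \cite{Bo}.

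\medskip

\noindent{\bf Organization of the paper.} Section \ref{prel} constructs $\lambda$ and proves its maximum principle. Section \ref{proofs} contains the proofs of the theorems. Appendix \ref{app} deals with focal points in the construction of $\lambda$.

\section{Preliminaries}\label{prel}

We write $\ip\cdot\cdot$ for the metric, $d$ for the distance and $\nu$ for the outer normal of $\Omega$. We denote by $\sn_k$ the solution of $y''+ky=0$ with $y(0)=0$, $y'(0)=1$, and we set $\cs_k=\sn_k'$.

\subsection{Radial structures}

We shall run the argument twice, the second time with a vector field defined only on $\bO$, so we need an intrinsic setting. A \emph{profile} is a smooth function $\s$, with $\kappa=-\s''/\s$ nonincreasing, of one of two types.
\begin{itemize}
\item[(a)] $\s$ is the warping function of a model on $[0,b)$ and $\s'>0$. We put $\rho=1$, and $\Sigma$ is the disc with metric $dr^2+\s^2d\theta^2$.
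\item[(b)] $\s>0$ on $(-\infty,b)$, $\kappa$ is a negative constant near $-\infty$, and the constant value $\rho$ of $\s'^2-\s\s''$ there is $\le0$. Here $\Sigma=(-\infty,b)\times\mathbb R$, with the same metric.
\end{itemize}
Let $J$ be the interval $\{\s'>0\}$. By \eqref{mono}, $\s'^2-\s\s''\le\rho$. In type (b) $\s$ is convex, so a geodesic of $\Sigma$ which leaves $\{r\in J\}$ never returns.

\begin{definition}
A radial structure on $\bO$ is a profile $\s$ together with a continuous function $r:\bO\to J$ with the following properties. If $\Phi'=\s$, then $\varphi=\Phi(r)$ extends smoothly to a neighbourhood of $\bO$, and on $\bO$
$$
X:=\nabla\varphi\ \text{ has length }\s(r),\qquad \nabla^2\varphi=Vg,\quad\text{where }V:=\s'(r).
$$
Moreover, the level hypersurfaces of $r$ in $\Omega$, with the metrics $\s^{-2}g$, have $\ric\ge(n-2)\rho$.
\end{definition}

It is standard (see \cite[Chapter 4]{Pe}) that near a point of $\Omega$ where $X\ne0$ the metric has the form $dr^2+\s^2g_N$, with $X=\s\partial_r$. Zeros of $X$ occur only in type (a). If $o\in\Omega$ is such a zero, then on $B(o,d(o,\partial\Omega))$ we have $r=d(o,\cdot)$ and $g=dr^2+\s^2g_{\mathbb S^{n-1}}$.

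\begin{lemma}\label{ext}
Under \eqref{H}, $\bO$ carries a radial structure with the given radial curvature, whose field $X$ is a positive constant multiple of $\s\partial_r$.
\end{lemma}

\begin{proof}
This is clear for a model. Otherwise let $\rho_0=\sup_I(\s'^2-\s\s'')$, so that $\ric_N\ge(n-2)\rho_0g_N$, and fix $r_0\in I$ with $r_0<\min_{\bO}r$. Redefine $\s$ below $r_0$ by solving $\s''=-\tilde\kappa\s$. Here $\tilde\kappa(r_0)=\kappa(r_0)$ and $\tilde\kappa'=\chi\kappa'$, for a cut-off $\chi$ equal to $1$ near $r_0$ and to $0$ below $r_0-\eta$.

For small $\eta$ we have $\s'>0$ on $[r_0-\eta,r_0]$. By \eqref{mono}, the constant value $\rho$ of $\s'^2-\s\s''$ below $r_0-\eta$ is at most $\rho_0$. (If $\rho_0$ is attained at $r_0$, then $\kappa$ was already constant below $r_0$.) If $\rho\le0$ we have a profile of type (b). If $\rho>0$, then $\s$ reaches $0$ with slope $\sqrt\rho$. Translating $r$ and rescaling $\s$ and $g_N$ gives type (a).
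\end{proof}

\subsection{Pairs of mirror geodesics}

In this subsection we work on $\Sigma$, again with $X=\s\partial_r$ and $V=\s'$. Let $a\in J$ with $\s(a)>0$, and let $\alpha\in[0,\pi/2)$. Let $\gamma_\pm$ be the unit speed geodesics leaving $p=(a,0)$ with velocities
$$
\dot\gamma_\pm(0)=\pm\cos\alpha\,\partial_r+\sin\alpha\,\s(a)^{-1}\partial_\theta .
$$
We call $(a,\alpha,t)$, with $t>0$, a \emph{fork} if $\gamma_\pm$ are defined on $[0,t]$ and $r(\gamma_-(t))\in J$. A subscript $\pm$ denotes the value along $\gamma_\pm$, at time $t$ unless the context indicates otherwise. With the Clairaut constant $L=\s(a)\sin\alpha$ and $P_\pm=\ip X{\dot\gamma_\pm}$, we have
$$
P_\pm^2+L^2=\s_\pm^2,\qquad \dot P_\pm=V_\pm>0,\qquad \dot V_\pm=-\kappa_\pm P_\pm .
$$
Let $E_\pm$ be the parallel unit normals with $E_\pm(0)=\pm\sin\alpha\,\partial_r-\cos\alpha\,\s(a)^{-1}\partial_\theta$. Then
$$
\ip X{E_\pm}=\pm L,\qquad \ip{\partial_\theta}{E_\pm}=\mp P_\pm .
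$$
Let $Y_\pm$ solve $\ddot Y_\pm+\kappa_\pm Y_\pm=0$ with $Y_\pm(0)=0$, $\dot Y_\pm(0)=1$.

The function $r_+$ increases. The function $r_-$ stays below $a$ until $\gamma_-$ returns to $\{r=a\}$, and afterwards it repeats $r_+$ with a delay. Also, $r$ is convex along both geodesics. Hence
\begin{equation}\label{order}
r_-<r_+,\qquad r_++r_-\ge2a .
\end{equation}
For $\alpha>0$ let $\Theta=\theta_--\theta_+$, the angles being lifted continuously. Then $\dot\Theta=L(\s_-^{-2}-\s_+^{-2})>0$. For $\alpha=0$ put $\Theta=0$, except that in type (a) we put $\Theta=\pi$ once $\gamma_-$ has reached the pole, that is, for $t\ge a$. So defined, $\Theta$ is upper semicontinuous on the set of forks. For $r_1>r_2$ and $\theta\in[0,\infty]$ let
$$
\Lambda(r_1,r_2,\theta)=\sup\{a:\ \text{some fork $(a,\alpha,t)$ has } r_+=r_1,\ r_-=r_2,\ \Theta\ge\theta\}.
$$
This is nonincreasing in $\theta$, and $\Lambda(r_1,r_2,0)=(r_1+r_2)/2$ by \eqref{order}.

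Consider a sequence of forks with $a$ and $r_\pm$ in a compact subset of $J$, and with $\s(a)$ bounded away from $0$. Then $t$ is bounded, because $\dot P_+$ has a positive lower bound. So a subsequence either converges to a fork or \emph{degenerates}, meaning that $t\to0$ or $\alpha\to\pi/2$. The latter happens exactly when $r_+-r_-\to0$. In particular $\Lambda$ is attained whenever it is finite. Along a degenerating sequence with $a\to\bar a$,
\begin{equation}\label{deg}
\Theta\to0,\qquad
\frac{\s_+(r_+-r_-)}{\sqrt{(r_+-r_-)^2+\s_+^2\Theta^2}}\to\s(\bar a),\qquad
(P_+-P_-)^2+4L^2\to4\s(\bar a)^2 .
\end{equation}
To see the second limit, note that in coordinates $(\gamma_+(t)-\gamma_-(t))/(2t\cos\alpha)$ tends to $d(\exp_p)(\partial_r)$, evaluated at the limit of $t\dot\gamma_+(0)$. This vector is $\partial_r$ if $t\to0$. Otherwise $\alpha\to\pi/2$, and it is $Y_+E_+/t$ with $Y_+=P_+/V(\bar a)>0$. In both cases its direction $e$ satisfies $\ip Xe=\s(\bar a)$. The other two limits are immediate.

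Call a fork \emph{reduced} if $\s$ has type (b), or $\alpha=0$, or $r_+-r_-<2a$.

\begin{lemma}\label{barrier}
Let $(a,\alpha,t)$ be a reduced fork. There is a smooth rotation invariant function $G$, defined near $\xi=(\gamma_+(t),\gamma_-(t))$ in $\Sigma\times\Sigma$, with $G(\xi)=0$ and the following properties.
\begin{itemize}
\item[(i)] $\nabla G(\xi)=(\dot\gamma_+,-\dot\gamma_-)$.
\item[(ii)] If $G(x,y)\ge0$ then $\Lambda(r(x),r(y),\theta)\ge a$, strictly if $G(x,y)>0$. Here $\theta$ is the determination of $\theta(y)-\theta(x)$ close to $\Theta$ if $\alpha>0$, and the angular distance if $\alpha=0$.
\item[(iii)] The quadratic form $\nabla^2G(\xi)$ vanishes on $(\dot\gamma_+,\dot\gamma_-)$. It is nonnegative on $(E_+,E_-)$, and positive there if $\kappa_+(t)\ne\kappa_-(t)$.
\end{itemize}
Moreover, if $\gamma_-(t)$ is not the pole, then
\begin{equation}\label{strict}
\Lambda(r_+,r_-,\theta)>a\qquad\text{for }0\le\theta<\Theta .
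\end{equation}
\end{lemma}

\begin{proof}
Let $Q=P_+Y_-+P_-Y_+$. The Wronskians are $\dot Y_\pm P_\pm-Y_\pm V_\pm=\pm\s(a)\cos\alpha$. Hence, where $P_-\ne0$,
$$
\frac{d}{dt}\,\frac{Q}{P_+P_-}=\s(a)\cos\alpha\,\big(P_+^{-2}-P_-^{-2}\big)<0 .
$$
So $Q>0$ as long as $P_-<0$. At the zero of $P_-$ the Wronskian gives $Y_->0$, hence $Q>0$. Afterwards $Q$ changes sign at most once. Therefore either $Q>0$ on all of $(0,t]$, or $Q(t)\le0$ and $P_-(t)>0$. The second case cannot occur in type (b), where $Y_\pm>0$. It is treated in Appendix \ref{app}.

Suppose $Q>0$ on $(0,t]$. Consider $(\gamma_+(t),\gamma_-(t))$ as a function of $a$, $t$, the angular coordinate of $p$, and $\alpha$, which we allow to be negative. The last three variations are orthogonal to $(\dot\gamma_+,-\dot\gamma_-)$, while the $a$-variation has scalar product $2\cos\alpha$ with it. The components along $E_\pm$ of the last two variations are $-(P_+,-P_-)$ and $-(Y_+,Y_-)$, with determinant $Q\neq0$. So this map is a local diffeomorphism, and its inverse defines a function $a(x,y)$. Put $G=2\cos\alpha\,(a(x,y)-a)$. Properties (i) and (ii) follow, and $G$ vanishes along the geodesic $(\gamma_+,\gamma_-)$.

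The Jacobi fields
$$
j_\pm=\frac{Y_-(t)-Y_+(t)}{Q(t)}\,(\pm P_\pm)+\frac{P_+(t)+P_-(t)}{Q(t)}\,Y_\pm
$$
come from a variation within $\{G=0\}$, and $j_\pm(t)=1$. On $\{G=0\}$ the gradient of $G$ is proportional to $(\dot\gamma_+,-\dot\gamma_-)$. Hence the value of $\nabla^2G$ on $(E_+,E_-)$ is $\dot j_+(t)-\dot j_-(t)=W(t)/Q(t)$, where
$$
W=(Y_--Y_+)(V_++V_-)+(P_++P_-)(\dot Y_+-\dot Y_-).
$$
Now $W(0)=0$, and differentiation gives $\dot W=(\kappa_--\kappa_+)Q$. This is nonnegative by \eqref{order}, which proves (iii).

For $\alpha>0$, \eqref{strict} follows from (ii), since $\partial_\theta G=-L<0$. For $\alpha=0$ it is vacuous unless $\gamma_-$ has passed the pole, and that case is also in Appendix \ref{app}.
\end{proof}

The next inequality will control the $n-2$ remaining directions.

\begin{lemma}\label{perp}
Let $(a,\alpha,t)$ be a fork with $\alpha>0$, and with $\Theta\le\pi$ if $\rho=1$. There is a smooth function $j$ on $[0,\Theta]$ with $j(0)=1/\s_+$, $j(\Theta)=1/\s_-$ and
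$$
L\int_0^\Theta(j'^2-\rho j^2)\le\frac{\dot\s_+}{\s_+}-\frac{\dot\s_-}{\s_-} .
$$
\end{lemma}

\begin{proof}
If $\rho=1$ and $\Theta=\pi$, adding $A\sin$ to any admissible $j$ lowers the integral by $2A(j(0)+j(\pi))$, so we may take $A$ large. Otherwise let $j''+\rho j=0$. After multiplication by $\s_+\s_-\sn_\rho\Theta$, the inequality reads $W\ge0$, where
$$
W=(\dot\s_+\s_--\dot\s_-\s_+)\sn_\rho\Theta-L\Big[\Big(\frac{\s_-}{\s_+}+\frac{\s_+}{\s_-}\Big)\cs_\rho\Theta-2\Big].
$$
Along $\gamma_\pm$ we have $\ddot\s/\s=\rho L^2\s^{-4}-k_\perp(r)$, with $k_\perp=\kappa+(\rho-\s'^2+\s\s'')L^2\s^{-4}$. Using the formula for $\dot\Theta$, we find
$$
W(0)=0,\qquad \dot W=\s_+\s_-\sn_\rho\Theta\,\big(k_\perp(r_-)-k_\perp(r_+)\big).
$$
Finally, by \eqref{mono}, on the part of $J$ where $\s\ge L$,
$$
k_\perp'=\kappa'(1-L^2\s^{-2})-4(\rho-\s'^2+\s\s'')L^2\s'\s^{-5}\le0 .
$$
Hence $\dot W\ge0$.
\end{proof}

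\subsection{A two-point maximum principle}

Let $\bO$ carry a radial structure, and let $u\in C^2(\bO)$ solve \eqref{pb}.

Let $r(x)>r(y)$. A \emph{hook} from $x$ to $y$ is a curve in $\bO$ which follows $-\partial_r$ from $x$ down to the level $r(y)$, and then runs within that level set to $y$. Its \emph{angle} is the length of the second part in the metric $\s^{-2}g$, or $0$ if $X(y)=0$. Let $\theta(x,y)$ be the least angle of a hook, or $\infty$ if there is none. By the Arzel\`a--Ascoli theorem it is attained when finite. We define
$$
\lambda(x,y)=\s\big(\Lambda(r(x),r(y),\theta(x,y))\big),
$$
with $\lambda=0$ if $r(x)\le r(y)$ or if no fork is available. We also put
$$
h(x,y)=\varphi(x)-\varphi(y),\qquad w(x,y)=u(y)-u(x),\qquad q=w/d .
$$
Let $K$ be the compact space consisting of the \emph{pairs} $(x,y)$ of distinct points of $\bO$ and the \emph{directions} $(x,e)$, with $x\in\bO$ and $e\in T_xM$ a unit vector. Pairs converge to $(x,e)$ if both points tend to $x$ and the direction from the second to the first tends to $e$. The function $q$ extends continuously by $q(x,e)=-\ip{\nabla u}e$. We set $\lambda(x,e)=\ip Xe$.

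\begin{lemma}\label{closed}
Let $s>\inf_J\s$. The set $\{\lambda\ge s\}$ is closed in $K$, and $h\ge c_0d$ on its pairs, for some $c_0>0$. Each of its directions $(x,e)$ with $x\in\Omega$ is a limit of its pairs.
\end{lemma}

\begin{proof}
Take a convergent sequence of pairs in this set, together with least hooks and forks realizing $\Lambda$. If the forks subconverge to a fork, the hooks subconverge to a hook, and the limit is a pair with $\lambda\ge s$. If they degenerate, the hooks shrink to a point and the limit is a direction $(x,e)$. The two parts of a hook are orthogonal, so $d^2\le(1+o(1))((r_+-r_-)^2+\s_+^2\Theta^2)$. Then \eqref{deg} gives $\ip Xe=\lim h/d\ge s$.

The function $h/d$ extends continuously to $K$ and is positive on our compact set. This gives $c_0$.

Finally, given $(x,e)$, let $\s(a)=\ip Xe$. Take forks with this $a$ and with $\alpha\to\pi/2$, $r_+=r(x)$. If $e=\partial_r$, take instead $\alpha=0$ and $t\to0$. Realize them by hooks whose second part is a geodesic in the direction of the tangential part of $-e$. By \eqref{deg} the resulting pairs tend to $(x,e)$.
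\end{proof}

Let
$$
\lambda_*=\sup\{\lambda(\xi):\ \xi\in K,\ q(\xi)\le0\}.
$$
At a maximum point $o$ of $u$ we have $q(o,\cdot)=0$, so $\lambda_*\ge|X(o)|$. \emph{For the rest of this subsection assume $\lambda_*>0$.} Then $\lambda_*>\inf_J\s$, and we may write $\lambda_*=\s(a_*)$. The sets
$$
\cR=\{\lambda\ge\lambda_*\},\qquad \cZ=\{\xi\in\cR:\ q(\xi)\le0\}
$$
are compact, $\cZ$ is nonempty, and $\lambda=\lambda_*$ on $\cZ$. By definition,
\begin{equation}\label{inside}
\lambda(x,y')>\lambda_*\quad\Longrightarrow\quad u(y')>u(x),\ \text{ and in particular } y'\in\Omega .
\end{equation}

\begin{lemma}\label{hook}
Let $(x,y)\in\cR$, and write $r_1=r(x)$, $r_2=r(y)$, $\theta=\theta(x,y)$, $a=\Lambda(r_1,r_2,\theta)$.
\begin{itemize}
\item[(i)] The value $a$ is realized by a reduced fork, and $\Theta=\theta$ unless $X(y)=0$.
\item[(ii)] If this fork passes the pole, then the radial line from $x$ ends at a zero $o\in\Omega$ of $X$, the ball $B(o,r_2)$ lies in $\Omega$, and $y$ is the point of its boundary opposite to $x$.
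\item[(iii)] A least hook lies in $\Omega$, except possibly for its endpoints. Moreover $w(x,y)\ge0$ and $\nabla u(x)\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $\s$ has type (a), $r_2>0$ and $r_1-r_2\ge2a$. Then $\Lambda(r_1,r',0)>a$ for all $r'\in[0,r_1)$. Forks through the pole give $\Lambda(r_1,r',\pi)>a$ for $r'<r_2$. By \eqref{inside}, the radial line from $x$ continues in $\Omega$ down to a zero $o\in\Omega$ of $X$, and no sphere about $o$ of radius less than $r_2$ can touch $\partial\Omega$. So $B(o,r_2)\subset\Omega$ is a model ball, $y$ lies on its boundary, and $\theta\le\pi$. The fork through the pole therefore competes in the definition of $\Lambda$. Hence $r_1-r_2=2a$, and we choose this fork. In all other cases every fork realizing $a$ is reduced.

If $X(y)\ne0$, then \eqref{strict} forces $\theta=\Theta$. This proves (i) and (ii).

Every inner point $y'$ of a least hook has $\lambda(x,y')>\lambda_*$. On the radial part this follows from \eqref{order}, and on the level part from \eqref{strict}. Apply \eqref{inside} and let $y'\to y$. Finally $r_1>a$ gives $\lambda(x,\partial_r)>\lambda_*$, so $q(x,\partial_r)>0$.
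\end{proof}

A pair is \emph{interior} if $x,y\in\Omega$. Given an isometry $O:T_xM\to T_yM$, an orthonormal basis $e_i$ of $T_xM$ and a function $F$ on $M\times M$, put
$$
\cD F=\nabla_xF+O^{-1}\nabla_yF,\qquad \cL F=\sum_{i=1}^n\nabla^2F\big((e_i,Oe_i),(e_i,Oe_i)\big).
$$
These operators obey the same product and chain rules as $\nabla$ and $\Delta$. If $F=F_1(x)+F_2(y)$, then $\cL F=\Delta F_1+\Delta F_2$.

\begin{proposition}\label{MP}
Let $(x,y)\in\cR$ be an interior pair. There is an isometry $O$ with the following property. If $F\in C^2$ has a local maximum on $\cR$ at $(x,y)$, then
$$
\nabla F=-\mu(\dot\gamma_+,-\dot\gamma_-)\ \text{ with }\mu\ge0,\qquad \cD F=0,\qquad \cL F\le0 .
$$
The last inequality is strict if $\mu>0$ and $\kappa(r(x))\ne\kappa(r(y))$. Moreover, $|\cD h|\ge\lambda_*$ whenever $h(x,y)$ is small enough.
\end{proposition}

\begin{proof}
Take the fork and the hook of Lemma \ref{hook}, and the function $G$ of Lemma \ref{barrier}. The hook lies in $\Omega$, so its second part $\zeta$ is a minimizing geodesic of the fibre, and nearby hooks also lie in $\Omega$.

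Let $\alpha>0$. The radial lines through $\zeta$, slightly prolonged, sweep out a totally geodesic surface $S$. Its germs at $x$ and $y$ are identified with those of $\Sigma$ at $\gamma_\pm(t)$. In this way $\dot\gamma_\pm$ and $E_\pm$ become vectors at $x$ and $y$. Let $O\dot\gamma_+=\dot\gamma_-$ and $OE_+=E_-$. On the $n-2$ normals to $S$, let $O$ be parallel transport along $\zeta$ in the fibre, rescaled to be an isometry.

If $n\ge3$ and $\rho=1$, then $\theta\le\pi$ by Myers' argument. So for $n\geq3$ Lemma \ref{perp} provides a function $j$. Vary $\zeta$ in Fermi coordinates, in such a way that a displacement $(e_i,Oe_i)$ normal to $S$ produces $j$ times a parallel unit field. The lengths of the varied curves define a smooth function $\tilde\theta\ge\theta(\cdot,\cdot)$ near $(x,y)$, equal on $S\times S$ to the angle of $\Sigma$. Its first derivatives normal to $S$ vanish. By the second variation formula, its second derivatives along the $n-2$ displacements sum to at most $(n-2)\int(j'^2-\rho j^2)$.

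Regard $G$ as a function of $(r_1,r_2,\theta)$ and put $\tilde G(x',y')=G(r(x'),r(y'),\tilde\theta(x',y'))$. Then $\{\tilde G\ge0\}\subset\cR$ near $(x,y)$, and $\nabla\tilde G=(\dot\gamma_+,-\dot\gamma_-)$. The partial derivatives of $G$ are $\dot r_+$, $-\dot r_-$ and $-L$, and $\nabla^2r=(V/\s)g$ on the level sets. So the normal displacements contribute to $\cL\tilde G$ at least
$$
(n-2)\Big(\frac{\dot\s_+}{\s_+}-\frac{\dot\s_-}{\s_-}-L\int(j'^2-\rho j^2)\Big)\ge0 .
$$
The two displacements tangent to $S$ are covered by Lemma \ref{barrier}(iii). Thus $\cL\tilde G\ge0$, strictly if $\kappa_+\neq\kappa_-$. By the Lagrange conditions, $\nabla F=-\mu\nabla\tilde G$ with $\mu\geq0$, and $\nabla^2F+\mu\nabla^2\tilde G\le0$ on $\ker d\tilde G$. This kernel contains the graph of $O$, and the claims on $F$ follow.

If $\alpha=0$, then $x$ and $y$ are joined by a radial geodesic, which may end at or pass through a zero of $X$ as in Lemma \ref{hook}(ii). Every unit vector $E_+\perp\dot\gamma_+$ at $x$ is tangent to a totally geodesic surface along it, identified with $\Sigma$ as above. These surfaces define $O$, which is parallel transport along the geodesic on $\dot\gamma_+^\perp$ and sends $\dot\gamma_+$ to $\dot\gamma_-$. Apply the Lagrange conditions with $G$ on $n-1$ mutually orthogonal surfaces of this kind. The multiplier $\mu=-\ip{\nabla_xF}{\dot\gamma_+}$ is the same on each, and the claims follow from Lemma \ref{barrier}(iii).

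In both cases $\cD h=(P_+-P_-)\dot\gamma_++2LE_+$, so the last assertion follows from \eqref{deg}.
\end{proof}

Let $C_f$ be a Lipschitz constant of $f$ on the range of $u$. On $\cR$ we have $\cL w=f(u(x))-f(u(y))\le C_fw$. We shall use Proposition \ref{MP} in the following form. If $z\in C^2$, $\eps>0$, and $\eps z-w$ has a nonnegative local maximum on $\cR$ at an interior pair, then at that pair
\begin{equation}\label{cmp}
\cD w=\eps\,\cD z,\qquad \cL z\le C_fz .
\end{equation}

\section{Proof of Theorems \ref{main}, \ref{model} and \ref{gnn}}\label{proofs}

All three theorems rest on the following alternative.

\begin{proposition}\label{alt}
Let $\bO$ carry a radial structure and let $u\in C^2(\bO)$ solve \eqref{pb}. Assume either that \eqref{over} holds with $c>0$, or that $\Omega$ is a ball centred at a zero of $X$ and $\nabla u\ne0$ on $\partial\Omega$. Then one of the following holds.
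\begin{itemize}
\item[(A)] $\Omega$ is a ball centred at a zero of $X$, and $u$ is radial and decreasing.
\item[(B)] $\kappa(r)$ is constant on $\Omega$, and there is an isometry $R$ of $\Omega$ with $R_*X\ne X$.
\end{itemize}
\end{proposition}

\begin{proof}
If $\lambda_*=0$, then $X$ vanishes at a maximum point $o$ of $u$. Moreover $\ip{\nabla u}e<0$ whenever $\ip Xe>0$, so $\nabla u$ is a negative multiple of $X$ wherever $X\ne0$. Hence $u$ is radial and decreasing on $B(o,d(o,\partial\Omega))$, and vanishes on the whole boundary of that ball. This gives (A). From now on we assume $\lambda_*>0$ and prove (B).

\medskip
\noindent\emph{Step 1: $\cZ$ contains an interior pair.} Suppose it does not.

\smallskip
\emph{Interior directions.} Fix $x_0\in\Omega$ and a small $\delta>0$. On the pairs of $\cR$ with $d(x,x_0)\le2\delta$ and $h\le\delta^2$, consider
$$
z=h\,\big(\delta^2-d(x,x_0)^2\big)+h^2 .
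$$
These pairs are interior by Lemma \ref{closed}, and $\cL z=2|\cD h|^2+O(\delta)>C_fz$ on them. We have $z\le0$ where $d(x,x_0)=2\delta$. Where $h=\delta^2$, the function $w$ has a positive lower bound. Both $z$ and $w$ tend to $0$ on the diagonal. So \eqref{cmp} gives $w\ge\eps z$ for small $\eps$. By Lemma \ref{closed}, $q(x_0,e)>0$ for every $(x_0,e)\in\cR$.

Thus $q>0$ at every element of $\cR$ with $x\in\Omega$. In the second case of the statement this is already a contradiction. Indeed, no pair of $\cR$ has both points on the sphere $\partial\Omega$, and on that sphere $\ip Xe>0$ implies $q(x,e)>0$. So assume \eqref{over}.

\smallskip
\emph{A boundary estimate.} Fix $\delta>0$ such that $|\nabla u|\ge c/2$ on $\{u\le\delta\}$. On the pairs of $\cR$ with $u(x)\le\delta$, put
$$
\psi=u(x)+u(y),\qquad z=h\,(e^{A\psi}-1).
$$
We first choose $A$ large and then $\eps$ small, and we claim that $w\ge\eps z$. This holds where $u(x)=\delta$, since there $q$ has a positive lower bound. It also holds where $u(x)=0$, since there $\psi=w$. If the claim fails, then $\eps z-w$ has a positive maximum at an interior pair with $u(x)<\delta$. There
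$$
\cD w=\eps\big((e^{A\psi}-1)\cD h+Ahe^{A\psi}\cD\psi\big).
$$
For small $\eps$ this gives $|\cD\psi|=|2\nabla u(x)+\cD w|\ge c/2$. Write $X^\sharp=X(x)+O^{-1}X(y)$. Then $\ip{X^\sharp}{\cD h}=|X(x)|^2-|X(y)|^2=O(h)$, because $h\ge c_0d$. Therefore
$$
\ip{\cD h}{\cD\psi}=2\ip X{\nabla u}(x)-2\ip X{\nabla u}(y)+\ip{X^\sharp}{\cD w}=O(h),
$$
with a constant independent of $A$ once $\eps$ is small. Also $\cL h=n(V(x)-V(y))=O(h)$, and $\cL\psi$ is bounded. Hence, for large $A$,
$$
\cL z\ge he^{A\psi}\big(A^2c^2/4-C(A+1)\big)>C_fz,
$$
contradicting \eqref{cmp}. We have found $\eps_1>0$ such that
\begin{equation}\label{corner}
u(y)-u(x)\ge\eps_1h\,(u(x)+u(y))\qquad\text{for }(x,y)\in\cR,\ u(x)\le\delta .
\end{equation}

\smallskip
\emph{Boundary directions.} Suppose $(x,e)\in\cZ$ with $x\in\partial\Omega$, so that $\ip e\nu\le0$. Let $x_s=\exp_x(-s\nu)$, and let $e_s$ be the parallel transport of $e$. Since $\frac d{ds}\ip X{e_s}=-V\ip e\nu\ge0$, we have $(x_s,e_s)\in\cR$. By \eqref{corner} and Lemma \ref{closed}, $q(x_s,e_s)\ge\eps_2s$ for some $\eps_2>0$ and small $s>0$. So $e$ is tangent to $\partial\Omega$ and $\nabla^2u(\nu,e)>0$. But differentiating \eqref{over} along $e$ gives $\nabla^2u(\nu,e)=0$.

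\smallskip
\emph{Boundary pairs.} Suppose $(x,y)\in\cZ$ with $x,y\in\partial\Omega$. Fix $\eta>0$ and let $x_s$ be as above. We construct points $y_s$ with
\begin{equation}\label{ys}
(x_s,y_s)\in\cR,\qquad d(y_s,y)\le(1+\eta)s+o(s).
\end{equation}
Then $u(y_s)\le(1+\eta+o(1))u(x_s)$ by \eqref{over}. This contradicts \eqref{corner} if $\eta$ is small.

If $X(y)\neq0$, let $y_s=\exp_y(-(1+\eta)s\dot\gamma_-)$. Using the smooth extension of $\varphi$, vary the least hook smoothly to a curve from $x_s$ to $y_s$, consisting of a gradient line and a curve of angle $\theta_s$ in a level set. By the first variation formula and Lemma \ref{barrier}(i),
$$
G(r(x_s),r(y_s),\theta_s)=s\,(1+\eta-\ip{\dot\gamma_+}\nu)+o(s)>0 .
$$
(If $\alpha=0$, the angle does not contribute at first order. If the fork passes the pole, we work in the ball of Lemma \ref{hook}(ii), where we may take $\theta_s\le\pi$.) So $\Lambda(r(x_s),r(y_s),\theta_s)>a_*$. By \eqref{order} and the monotonicity of $\Lambda$ in $\theta$, a first point $y'$ of the curve on $\partial\Omega$ would have $\lambda(x_s,y')>\lambda_*$, against \eqref{inside}. Hence the curve is a hook, and \eqref{ys} holds.

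If $X(y)=0$, then $r(x)=2a_*$. Let $y_s$ be the point of the radial line from $x_s$ with $r(y_s)=(1+\eta)s$. The line stays in $\Omega$ by \eqref{inside}, because $r(x_s)+r(y_s)>2a_*$. Since $y$ is a nondegenerate minimum of $\varphi$, we have $d(y_s,y)=(1+o(1))r(y_s)$, and \eqref{ys} holds again.

We have shown that $\cZ$ is empty, which is absurd. This completes Step 1.

\medskip
\noindent\emph{Step 2: the interior pairs of $\cZ$ form the graph of an isometry.} Let $\cZ^\circ$ be the set of these pairs. At each of them $-w$ has a maximum on $\cR$, $\cL w=0$, and $\nabla u(x)\ne0$. Proposition \ref{MP} gives
\begin{equation}\label{touch}
\nabla u(x)=-\mu\dot\gamma_+,\qquad\nabla u(y)=-\mu\dot\gamma_-,\qquad\mu>0,\qquad\kappa(r(x))=\kappa(r(y)).
\end{equation}
So either one of the two points determines $L$ and the corresponding $P_\pm$. It then determines $\alpha$, because $a=a_*$, and $t$, because $\dot P_\pm>0$. If $\alpha>0$, it determines the direction of the geodesic $\zeta$, and hence the other point. If $\alpha=0$, the other point lies at distance $2t$ along the gradient direction of $u$. Thus $\cZ^\circ$ is the graph of a bijection $R:\Omega_+\to\Omega_-$, $x\mapsto y$, between two subsets of $\Omega$.

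We claim that if a smooth function $\psi=\psi_1(x)+\psi_2(y)$ has a local extremum on $\cZ^\circ$ at $\xi$, then $|\nabla\psi_1|=|\nabla\psi_2|$ there. Suppose not. We may assume that the extremum is a maximum, that $\psi(\xi)=0$, and, after subtracting the squared distance from $\xi$, that it is strict. Near $\xi$, $|\cD\psi|$ has a positive lower bound independent of $O$. So $z=e^{A\psi}-1$ satisfies $\cL z>C_fz$ in a small ball about $\xi$, for $A$ large. At each point of $\cR$ on the boundary of this ball, either $z<0$ or $w>0$. Hence $\eps z-w<0$ there for small $\eps$, while $\eps z-w=0$ at $\xi$. This contradicts \eqref{cmp}.

Now let $(x_0,y_0)\in\cZ^\circ$, let $x$ be near $x_0$, and let $\eta>0$ be small. Minimize
$$
(1+\eta)\,d(x',x)+\sqrt{d(y',y_0)^2+\eta^2}
$$
over the pairs $(x',y')\in\cZ$ in a fixed small compact neighbourhood of $(x_0,y_0)$. The minimum is at most $(1+\eta)d(x_0,x)+\eta$, so it is attained inside the neighbourhood. By the claim, it is attained at $x'=x$. Letting $\eta\to0$, we get $x\in\Omega_+$ and $d(Rx,Rx_0)\le d(x,x_0)$. The same argument applies to $R^{-1}$. So $\Omega_\pm$ are open and $R$ preserves the length of curves. By the Myers--Steenrod theorem, $R$ is a smooth isometry.

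\medskip
\noindent\emph{Step 3: $R$ extends to a reflection of $\Omega$.} Let $\cC$ be a component of $\Omega_+$, and put $\cC'=R(\cC)$ and $\Gamma=\partial\cC\cap\Omega$. The set $\Gamma$ is nonempty, since $\cC$ contains no maximum point of $u$. As $\cZ$ is closed and $u\circ R=u$, we have $Rx\to x_0$ when $x\in\cC$ tends to $x_0\in\Gamma$. The same holds for $R^{-1}$ at the points of $\partial\cC'\cap\Omega$. Since $R$ has no fixed points, it follows that $\partial\cC'\cap\Omega=\Gamma$. So $\cC$ and $\cC'$ are components of $\Omega\setminus\Gamma$. They are distinct, because $R$ preserves volume and strictly lowers $\varphi$.

By \eqref{touch} and monotonicity, $\kappa$ is constant on $[r(Rx),r(x)]$. These intervals overlap for nearby $x$, so the constant $k$ is the same for all $x\in\cC$. The function $v=\varphi-\varphi\circ R$ is positive on $\cC$, tends to $0$ on $\Gamma$, and satisfies
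$$
\nabla^2v=(V-V\circ R)\,g=-kv\,g .
$$
Thus $|\nabla v|^2+kv^2$ is constant on $\cC$. Along a geodesic of $\Omega$ starting in $\cC$ we have $\ddot v+kv=0$, and the geodesic stays in $\cC$ exactly as long as this solution is positive. Some geodesics do reach $\Gamma$, so the constant is $m^2$ with $m>0$.

Let $x_j\in\cC$ tend to $x_0\in\Gamma$. Along a subsequence, $\nabla v(x_j)\to me$ with $|e|=1$, and $dR(x_j)$ tends to an orthogonal map $T$ of $T_{x_0}M$. Follow the geodesics issuing from $x_j$ and let $j\to\infty$. For small $p\in T_{x_0}M$ with $\ip pe>0$ we obtain
$$
\exp p\in\cC,\qquad v(\exp p)=m\ip pe\frac{\sn_k|p|}{|p|},\qquad R(\exp p)=\exp(Tp).
$$
As $\ip pe\to0$ we have $v\to0$, hence $d(x,Rx)\to0$ by Lemma \ref{closed}. So $T$ fixes $e^\perp$. It is not the identity, so it is the reflection in $e^\perp$.

A small ball about $x_0$ therefore consists of a half ball in $\cC$, a disc in $\Gamma$ and a half ball in $\cC'$. Hence $\cC\cup\Gamma\cup\cC'$ is open and closed in $\Omega$, and equals $\Omega$. Extend $R|_{\cC}$ by $R^{-1}$ on $\cC'$ and by the identity on $\Gamma$. Near $x_0$ the extension is $\exp\circ\,T\circ\exp^{-1}$, so it is a smooth isometric involution of $\Omega$. Since $v$ is not constant, $R_*X\ne X$. Finally $\kappa(r)\equiv k$ on $\Omega$. This is (B).
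\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{alt} to the structure of Lemma \ref{ext}. In case (A), $M$ is a model and $\Omega$ is centred at the pole, so we are done.

In case (B) we have $\kappa\equiv k$ and $\ric_M\ge(n-1)kg$ on $\Omega$. Let $\mathcal V$ be the space of vector fields $Z$ on $\Omega$ such that, for some function $V_Z$,
\begin{equation}\label{system}
\nabla Z=V_Z\,\mathrm{Id},\qquad\nabla V_Z=-kZ .
\end{equation}
It contains $X$ and is invariant under the isometries of $\Omega$. Along curves, \eqref{system} is a linear system of ordinary differential equations. So $\mathcal V$ has finite dimension, and its elements have bounded derivatives of all orders. They therefore extend smoothly across $\partial\Omega$.

Let $Z$ minimize $\int_\Omega|Z|^2$ on the nonempty closed convex set $\{Z\in\mathcal V:\ V_Z\ge\min_{\bO}V\}$. The minimizer is unique, so it is invariant under every isometry of $\Omega$.

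By \eqref{system}, $\tilde\rho=V_Z^2+k|Z|^2$ is constant. If $\tilde\rho>0$, rescale $Z$ so that $\tilde\rho=1$. Let $\tilde\s$ be the profile with $\tilde\s''=-k\tilde\s$ and $\tilde\s'^2+k\tilde\s^2=\tilde\rho$. Define $\tilde r$ by $\tilde\s(\tilde r)=|Z|$ and $\tilde\s'(\tilde r)=V_Z>0$. This is a radial structure with field $Z$. Its potential is $-V_Z/k$, or $|Z|^2/2$ if $k=0$. The Ricci bound on its level sets is equivalent to $\ric_M\ge(n-1)kg$, by the remark following \eqref{H}.

Apply Proposition \ref{alt} to this structure. Case (B) is excluded by the invariance of $Z$. So $\Omega$ is a ball with metric $d\tilde r^2+\sn_k^2(\tilde r)g_{\mathbb S^{n-1}}$, and $u$ is radial and decreasing.
\end{proof}

The second half of this proof uses only $\ric_M\ge(n-1)kg$ and a solution of \eqref{system} with $V_Z>0$ on $\bO$. On an Einstein manifold every closed conformal field solves \eqref{system}. So \cite[Theorem 2]{FRS} also holds for every $f$, when $c>0$.

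\begin{proof}[Proof of Theorem \ref{model}]
By \eqref{mono}, $\s'^2-\s\s''\le1$, so \eqref{H} holds. No open set has constant curvature, and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gnn}]
As before \eqref{H} holds, and $\nabla u\ne0$ on $\partial\Omega$ by Hopf's lemma. Every isometry of $\Omega$ preserves the distance to the boundary, and hence preserves $r$ and $X$. So case (A) of Proposition \ref{alt} holds.
\end{proof}

\begin{remark}[On the hypotheses]\label{sharp}
{\rm If $\s'>0$ is weakened to $\s'\ge0$, $\s'\not\equiv0$, then $\s$ may be constant on a terminal subinterval of $I$. With $N$ a round sphere, the slabs there solve \eqref{pb}--\eqref{over} for $f=1$.

Next, $\s'>0$ and $\ric_M\ge0$ do not suffice, even for $f=1$. Fall and Minlend \cite{FM} proved that, in a compact manifold, every nondegenerate critical point of the scalar curvature is surrounded by arbitrarily small domains solving \eqref{pb}--\eqref{over} with $f=1$. Let $n\ge3$, and let $N$ be closed, with $\ric_N>0$ and with a nondegenerate critical point $z_0$ of its scalar curvature. Take $\s(0)=1$ and $\s'(0)=-\s''(0)>0$ small. Then $\ric_M$ is positive along $\{r=0\}$ and is not a multiple of $g$ there. The scalar curvature of $M$ contains the term $-2(n-1)\s''/\s$. So we can choose $\s'''(0)$ and $\s''''(0)$ to make $(0,z_0)$ a nondegenerate critical point of it. Apply \cite{FM} to a periodic extension of $\s$, and then shrink $I$. The small domains so obtained are not balls with $u$ radial. Otherwise the Laplacian of the distance from the centre would be radial, and $\ric_M$ would be a multiple of $g$ at the centre.}
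\end{remark}

\appendix

\section{About focal points of forks}\label{app}

We complete the proof of Lemma \ref{barrier}. Let $\s$ have type (a), and let $(a,\alpha,t)$ be a reduced fork with $P_-(t)>0$. For $|\ell|<\s(a)$, consider the geodesic chord of the disc $\{r\le a\}$ with Clairaut constant $\ell$. Let $t_0(\ell)$ be its length and $\theta_0(\ell)$ the angle it sweeps, normalized by $\theta_0(0)=\pi$ and $\theta_0(-\ell)=2\pi-\theta_0(\ell)$. These functions are smooth, and $t_0'=\ell\theta_0'$ by the first variation formula. Write $\omega_\ell=(1-\ell^2/\s^2)^{1/2}$, and for $|\ell|<m:=\min\{\s(a),\s(r_2)\}$ put
$$
\cF(\ell;r_1,r_2,\theta)=\int_{r_2}^{r_1}\omega_\ell\,dr-t_0(\ell)+\ell\theta_0(\ell)-\ell\theta .
$$
Along a monotone geodesic arc, the length is $T_\ell(s,s')=\int_s^{s'}\omega_\ell^{-1}dr$. The length minus $\ell$ times the angle swept is $\int_s^{s'}\omega_\ell\,dr$. It follows that $\cF=\partial_\ell\cF=0$ at $(L;r_+,r_-,\Theta)$, for every fork with this value of $a$ and with $P_->0$.

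\begin{lemma}\label{climb}
Let $(\ell;r_1,r_2,\theta)$ be close to $(L;r_+,r_-,\Theta)$. Let $\bar\theta=\theta$ if $\alpha>0$, and $\bar\theta=\min\{\theta,2\pi-\theta\}$ if $\alpha=0$. If $\cF\ge0$ then $\Lambda(r_1,r_2,\bar\theta)\ge a$, with strict inequality if $\cF>0$.
\end{lemma}

\begin{proof}
The strict version follows from the other by increasing $a$ slightly. Since $\cF(-\ell;r_1,r_2,\theta)=\cF(\ell;r_1,r_2,2\pi-\theta)$, we may assume $\ell\ge0$ and $\theta=\bar\theta$.

If $r_1-r_2\ge2a$, then $\alpha=0$ because the fork is reduced. So $\theta\le\pi$, and the fork through the pole proves the claim. Assume then $r_1-r_2<2a$. As $\cF(0;r_1,r_2,\theta)=r_1-r_2-2a$, we have $\ell>0$. Write $\cF=\ell(\Psi(\ell)-\theta)$, where $\Psi$ is defined on $(0,m)$. Then $\Psi(\ell)\ge\theta$, $\Psi(0^+)=-\infty$, and
$$
\ell^2\Psi'(\ell)=t_0(\ell)-T_\ell(r_2,r_1).
$$
At a critical point $\ell'$ of $\Psi$, the fork with Clairaut constant $\ell'$ and time $T_{\ell'}(a,r_1)$ has $r_+=r_1$, $r_-=r_2$ and $\Theta=\Psi(\ell')$. Move from $\ell$ in the direction in which $\Psi$ increases. If we meet a critical point, we are done. Otherwise $\Psi'>0$ on $[\ell,m)$.

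In that case $r_2<a$, since otherwise $t_0\to0$ at $m=\s(a)$. So $m=\s(r_2)$ and $t_0(m)=2T_m(r_2,a)$. Then $\Psi'>0$ gives $T_m(a,r_1)\le T_m(r_2,a)$. On the other hand $T_\ell(a,r_1)>T_\ell(r_2,a)$. Indeed, this open condition holds for the given fork, whose branch $\gamma_-$ has descended past the level $r_-$ before time $t$. Hence $T_{\ell'}(a,r_1)=T_{\ell'}(r_2,a)$ for some $\ell'\in(\ell,m]$. This gives a fork with $r_+=r_1$ whose lower branch descends directly to $r_2$. Its angle $\Theta'$ satisfies
$$
\ell'\Theta'=\int_a^{r_1}\omega_{\ell'}\,dr-\int_{r_2}^a\omega_{\ell'}\,dr\ge\ell'\Psi(\ell')\ge\ell'\theta .
$$
In the first inequality we used $t_0-\ell'\theta_0=2\int_{\s^{-1}(\ell')}^a\omega_{\ell'}\,dr\ge2\int_{r_2}^a\omega_{\ell'}\,dr$.
\end{proof}

\begin{proof}[End of the proof of Lemma \ref{barrier}]
If $\alpha=0$ and $t>a$, then $\cF(\ell;r_+,r_-,\theta)=\ell(\pi-\theta)+O(\ell^2)$. For $\theta<\pi$ this is positive for small $\ell>0$. So \eqref{strict} follows from Lemma \ref{climb} and the monotonicity of $\Lambda$.

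It remains to construct $G$ when $Q(t)\le0$. Regard $\cF$ as a function of $\ell$ and $(x,y)\in\Sigma\times\Sigma$. At $(L;\xi)$ we have $\nabla\cF=(\dot\gamma_+,-\dot\gamma_-)$. For every $\ell$, the vectors $\nabla_x\cF$ and $-\nabla_y\cF$ have unit length and scalar product $\ell$ with $\partial_\theta$. Differentiating in $\ell$, we get
$$
\nabla\partial_\ell\cF=-\big(E_+/P_+,\ E_-/P_-\big).
$$
Now differentiate the identity $\partial_\ell\cF(L;\gamma_+(t),\gamma_-(t))=0$ with respect to $\alpha$. The endpoints move by $-Y_\pm E_\pm$, so
$$
\s(a)\cos\alpha\;\partial_\ell^2\cF=-\frac{Y_+}{P_+}-\frac{Y_-}{P_-}=-\frac Q{P_+P_-}\ge0 .
$$
For $A>0$ define
$$
G(x,y)=\cF\big(L+A\,\partial_\ell\cF(L;x,y);\,x,y\big).
$$
Then (i) holds, and (ii) is Lemma \ref{climb}. Moreover $G$ vanishes along $(\gamma_+,\gamma_-)$ near time $t$. On $(E_+,E_-)$, the Hessian of $G$ exceeds that of $\cF(L;\cdot)$ by
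$$
\big(2A+A^2\partial_\ell^2\cF\big)\big(P_+^{-1}+P_-^{-1}\big)^2 .
$$
So it is positive for large $A$, which gives (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFM} M. Andrade, A. Freitas, D. A. Mar\'in, \emph{Rigidity results for Serrin's overdetermined problems in Riemannian manifolds}, arXiv:2405.17312.

\bibitem{AC} B. Andrews, J. Clutterbuck, \emph{Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue}, Anal. PDE 6 (2013).

\bibitem{AX} B. Andrews, C. Xiong, \emph{Gradient estimates via two-point functions for elliptic equations on manifolds}, Adv. Math. 349 (2019).

\bibitem{Bo} J.-M. Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier 19 (1969).

\bibitem{Br} S. Brendle, \emph{Constant mean curvature surfaces in warped product manifolds}, Publ. Math. IH\'ES 117 (2013).

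\bibitem{CV} G. Ciraolo, L. Vezzoni, \emph{On Serrin's overdetermined problem in space forms}, Manuscripta Math. 159 (2019).

\bibitem{Cr} M. Cranston, \emph{Gradient estimates on manifolds using coupling}, J. Funct. Anal. 99 (1991).

\bibitem{FM} M. M. Fall, I. A. Minlend, \emph{Serrin's over-determined problem on Riemannian manifolds}, Adv. Calc. Var. 8 (2015).

\bibitem{FR} A. Farina, A. Roncoroni, \emph{Serrin's type problems in warped product manifolds}, Commun. Contemp. Math. 24 (2022); arXiv:1912.09824.

\bibitem{FRS} A. Freitas, A. Roncoroni, M. Santos, \emph{A note on Serrin's type problem on Riemannian manifolds}, arXiv:2305.19772.

\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. 68 (1979).

\bibitem{GLS} A. Greco, M. Lucia, P. Sicbaldi, \emph{Overdetermined problems for the rotationally invariant Poisson equation in model manifolds}, arXiv:2602.18289.

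\bibitem{Ke} W. S. Kendall, \emph{Nonnegative Ricci curvature and the Brownian coupling property}, Stochastics 19 (1986).

\bibitem{KP} S. Kumaresan, J. Prajapat, \emph{Serrin's result for hyperbolic space and sphere}, Duke Math. J. 91 (1998).

\bibitem{LSS} J. de Lima, M. Santos, J. Sindeaux, \emph{Rigidity of Serrin-type problems via integral identities}, arXiv:2504.11996.

\bibitem{Mo} R. Molzon, \emph{Symmetry and overdetermined boundary value problems}, Forum Math. 3 (1991).

\bibitem{Pe} P. Petersen, \emph{Riemannian Geometry}, 3rd ed., Springer, 2016.

\bibitem{Ro} A. Roncoroni, \emph{A Serrin-type symmetry result on model manifolds: an extension of the Weinberger argument}, arXiv:1708.02032.

\bibitem{Se} J. Serrin, \emph{A symmetry problem in potential theory}, Arch. Rational Mech. Anal. 43 (1971).

\bibitem{We} H. F. Weinberger, \emph{Remark on the preceding paper of Serrin}, Arch. Rational Mech. Anal. 43 (1971).

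\end{thebibliography}

\end{document}
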